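\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{Cap}

\begin{document}

\title{On the dissipation sets of inviscid singular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shvydkoy proved that a weak solution of the Euler equations in $L^3_tL^q_x$ conserves energy if its singularities lie on a manifold of codimension $m\geq2$ that is $\g$-H\"older in time, for a certain range of $q,m,\g$. We extend this range to $m\g>1$, $q\geq 3+\max\{\frac{3}{m-1},\frac{2\g}{m\g-1}\}$, and require only that the energy dissipation be supported on the manifold. In this form the result is sharp for all $m$ and $\g$: it fails in weak $L^q$ at the endpoint. More generally, for $3<s,q<\infty$ we show that a compact set supports the dissipation of a solution in $L^s_tL^q_x$ if and only if it has positive anisotropic capacity, and we identify all positive dissipation measures with compact null support. For hypersurfaces we remove the assumptions on the pressure from the known criteria.
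\end{abstract}

\maketitle

\section{Introduction}

We consider weak solutions of the Euler equations in $\R^n$, $n\geq2$,
\begin{equation}\label{euler}
\p_tu+\diver(u\otimes u)+\nabla p=0,\qquad \diver u=0 .
\end{equation}
If $u\in L^3$, the failure of the local energy balance is measured by the distribution of Duchon and Robert \cite{DR},
\begin{equation}\label{D}
D=-\p_t\frac{|u|^2}{2}-\diver\Big(\Big(\frac{|u|^2}{2}+p\Big)u\Big),
\end{equation}
which we call the dissipation. As Onsager predicted, $D$ vanishes when $u$ has slightly more than one third of a derivative \cite{CET,CCFS}, and need not vanish below that threshold \cite{Isett}.

Our starting point is the work of Shvydkoy \cite{S}, in which regularity is traded for information on the location of the singularities. Suppose that they lie on a manifold of codimension $m\geq2$ which is $\g$-H\"older continuous in time. By \cite[Theorem 3.2]{S}, a solution $u\in L^3L^q_{\rm loc}$ conserves energy if
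\begin{equation}\label{old}
q\geq\frac{3m}{m-1},\qquad \frac1\g\leq m-\frac{2m}{q}.
\end{equation}
For hypersurfaces, \cite[Theorem 4.4]{S} gives conservation when both $u$ and $p$ have one-sided limits and suitably integrable maximal functions.

Several authors have since studied how small the dissipation set can be. Leslie and Shvydkoy \cite{LS} treated the first blow-up time. De Rosa and Isett \cite{DI}, and De Rosa, Drivas, Inversi and Isett \cite{DDII}, obtained bounds under positive Besov regularity. Under integrability assumptions alone, De Rosa, Drivas and Inversi \cite{DDI} proved lower bounds for isotropic and anisotropic Hausdorff dimensions. For $u\in L^q_{t,x}$ their isotropic bound is $n-\frac3{q-3}$, which for a moving manifold leads to the condition $\frac1\g\leq m-\frac{3}{q-3}$. The examples of sharpness quoted there concern $q=\infty$. De Rosa, Inversi and Nesi \cite{DIN} extended the hypersurface theorem to rectifiable sets, assuming that $D$ is a measure and that $u$ and $p$ are bounded and have traces.

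In this paper we find the exact threshold for moving manifolds. For $0<\g\leq1$ put
\begin{equation}\label{qstar}
q_*=3+\max\Big\{\frac{3}{m-1},\frac{2\g}{m\g-1}\Big\}\ \text{ if } m\g>1,\qquad q_*=\infty\ \text{ if } m\g\leq1 .
\end{equation}
If $D$ is supported on the manifold and $u\in L^3L^q_{\rm loc}$ with $q_*\leq q<\infty$, then $D=0$ (Theorem \ref{T:main}). In other words, the second condition in \eqref{old} can be replaced by
$$
\frac1\g\leq m-\frac{2}{q-3},
$$
which is strictly weaker for every finite $q>\frac{3m}{m-1}$. Conversely, for all $n,m,\g$ there is a solution in $L^\infty L^{q_*,\infty}$ that loses all its energy on such a manifold (Theorem \ref{T:sharp}). For a point moving in $\R^3$ along a $C^{1/2}$ curve, for example, the two earlier conditions require $q\geq6$, whereas the threshold is $q=5$.

We then solve the same problem for arbitrary compact sets. For $3<s,q<\infty$, a set supports the dissipation of some solution in $L^sL^q$ exactly when it has positive capacity with respect to an anisotropic Sobolev norm (Theorem \ref{T:cap}). This follows from a description of the dissipation measures themselves (Theorem \ref{T:meas}). It yields the sharp anisotropic dimension $n-\frac{2}{q-3}$ for solutions in $L^q_{t,x}$, which improves on \cite{DDI} (Corollary \ref{C:dim}). Finally, on a Lipschitz hypersurface, $L^3$ traces of the velocity exclude dissipation with no hypothesis on the pressure (Theorem \ref{T:slit}). The traces cannot be dropped: a bounded solution with Lipschitz pressure can dissipate on a fixed hyperplane.

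Our examples are built by the method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}, with the energy flux included among the unknowns as in the two-dimensional work of Gebhard and Kolumb\'an \cite{GK}. They obey the local energy equality off the given set, but we do not claim that they are regular there. Thus sharpness always refers to hypotheses on the support of $D$. We do not know whether \eqref{qstar} remains optimal among solutions that are regular off the manifold.

\section{Weak solutions and their dissipation}

\begin{definition}
A \emph{weak solution} is a field $u\in C_w([0,T];L^2(\R^n))\cap L^3(\R^n\times(0,T))$ which solves \eqref{euler} in the sense of distributions with $p=\sum R_iR_j(u_iu_j)$, where $R_i$ are the Riesz transforms.
\end{definition}

We write $L^sL^q$ for $L^s_tL^q_x$, and $\|\cdot\|_{s,q}$ for its norm. Put $E=\frac12|u|^2$ and $\Phi=(E+p)u$. Both are integrable, and
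$$
\langle D,\phi\rangle=\int E\,\p_t\phi+\Phi\cdot\nabla\phi,\qquad \phi\in C_0^\infty(\R^n\times(0,T)).
$$
If $D=0$, the total energy is constant outside a null set of times.

Let $3<q<\infty$ and $s\geq3$. If $u\in L^sL^q$, then $E\in L^{s/2}L^{q/2}$ and $\Phi\in L^{s/3}L^{q/3}$ by the Calder\'on--Zygmund theorem. The same holds locally in $x$, because the part of $u$ outside a ball contributes at most $C\|u(t)\|_2^2$ to the pressure in a smaller concentric ball.

Following \cite{S}, a point of $\R^n\times[0,T]$ is \emph{regular} if it has a relative neighborhood $U\times I$ such that $v=\psi u$ satisfies $\int_I\|v(\cdot-y,t)-v(\cdot,t)\|_3^3\,dt=o(|y|)$ as $y\to0$, for every $\psi\in C_0^\infty(U)$. The other points form the \emph{singular set}.

\begin{lemma}[{\cite[Lemma 2.3]{S}}]\label{L:reg}
If $\phi\in C_0^\infty(\R^n\times[0,T])$ is supported away from the singular set, then for all $0\leq t'<t''\leq T$
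$$
\int E\phi\,dx\,\Big|_{t'}^{t''}=\int_{t'}^{t''}\!\!\int E\,\p_t\phi+\Phi\cdot\nabla\phi .
$$
In particular, $\supp D$ is contained in the singular set.
\end{lemma}

Points of space-time are written $z=(x,t)$ or $\zeta=(y,\sigma)$, and $A(t)$ is the time slice of a set $A$. We use the open sets
$$
K_{r,\tau}=K+B_r(0)\times(-\tau,\tau),\qquad Q(z;r,\la)=B_r(x)\times(t-r/\la,\,t+r/\la).
$$
For $Q=Q(z;r,\la)$ we put $aQ=Q(z;ar,\la)$. For fixed $\la$ these cylinders are the balls of the norm $\max\{|x|,\la|t|\}$.

\section{Low-dimensional singular sets}

\begin{definition}\label{D:type}
Let $0<m\leq n$ and $0<\g\leq1$. A closed set $S\subset\R^n\times[0,T]$ is \emph{of type $(m,\g)$} if for every compact $K\subset S$ there is $C$ such that
$$
|K_{r,r^{1/\g}}(t)|\leq Cr^m\quad\text{for all } t \text{ and all } 0<r\leq1 .
$$
\end{definition}

The number $m$ need not be an integer. In \cite{S} the slices $S(t)$ are locally mapped into $\R^{n-m}\times\{0\}$ by charts $\varphi_t$ that are Lipschitz in $x$ and $\g$-H\"older in $t$. As in the volume estimate of that paper, we understand their Jacobians to be bounded away from zero. Such a set is of type $(m,\g)$, since the last $m$ coordinates of $\varphi_t(x)$ are $O(r)$ on $K_{r,r^{1/\g}}$.

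Dividing a time interval into pieces of length $r^{1/\g}$, we see that a set of type $(m,\g)$ satisfies
\begin{equation}\label{slice}
|K_{r,\tau}(t)|\leq Cr^m(1+\tau r^{-1/\g}),\qquad 0<r\leq1,\ \tau>0 .
\end{equation}

\begin{theorem}\label{T:main}
Let $S$ be of type $(m,\g)$ with $m\g>1$, and let $u\in L^3L^q_{\rm loc}$ be a weak solution with $q_*\leq q<\infty$.
\begin{itemize}
\item[(i)] If $\supp D\subset S$, then $D=0$.
\item[(ii)] If the singular set of $u$ is contained in $S$, then $\|u(t)\|_2=\|u(0)\|_2$ for every $t\in[0,T]$.
\end{itemize}
\end{theorem}

\begin{proof}
The cut-off in \cite{S} follows the motion of $S$ on the time scale $r^{1/\g}$. We instead remove the whole region swept out by $S$ in a time $\tau$ that depends only on $r$ and $q$. Neighborhoods with an independent time scale also appear in \cite{DI,DDI}.

Put $\kappa=\frac1{q-3}$. The assumption $q\geq q_*$ means that
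\begin{equation}\label{kappa}
m\geq1+3\kappa,\qquad m-1/\g\geq2\kappa .
\end{equation}
Let $\phi\in C_0^\infty(\R^n\times[0,T])$, $K=S\cap\supp\phi$, $\tau=r^{1+\kappa}=r^{\frac{q-2}{q-3}}$ and $A_r=K_{3r,3\tau}$. By \eqref{slice} and \eqref{kappa}, for small $r$ and all $t$,
\begin{equation}\label{vol}
|A_r(t)|\leq Cr^{1+3\kappa}=Cr^{\frac q{q-3}} .
\end{equation}
Mollify the indicator of $K_{2r,2\tau}$ at scale $r$ in space and $\tau$ in time. This gives a function $0\leq\chi_r\leq1$ which equals $1$ near $K$, vanishes outside $A_r$, and satisfies $|\nabla\chi_r|\leq C/r$ and $|\p_t\chi_r|\leq C/\tau$. By \eqref{vol},
$$
\|\p_t\chi_r(t)\|_{\frac q{q-2}}+\|\nabla\chi_r(t)\|_{\frac q{q-3}}\leq C
$$
uniformly in $r$ and $t$. Therefore
$$
\int_0^T\!\!\int E|\p_t\chi_r|+|\Phi||\nabla\chi_r|\leq C\int_0^T\|E\|_{L^{q/2}(A_r(t))}+\|\Phi\|_{L^{q/3}(A_r(t))}\,dt .
$$
The right side tends to zero by dominated convergence, since $q<\infty$ and $|A_r(t)|\to0$. Also $\int(E+|\Phi|)\chi_r\to0$.

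In case (i), for $\phi$ supported in $0<t<T$ we get $\langle D,\phi\rangle=\langle D,\phi\chi_r\rangle\to0$. In case (ii), take $\phi=\phi(x)$ and apply Lemma \ref{L:reg} to $\phi(1-\chi_r)$. For every $t$ we have $\int E\chi_r\,dx\to0$, because $u(t)\in L^2$. Hence
$$
\int E\phi\,dx\,\Big|_{t'}^{t''}=\int_{t'}^{t''}\!\!\int\Phi\cdot\nabla\phi .
$$
It remains to take $\phi=\phi_0(x/R)$ with $\phi_0(0)=1$ and let $R\to\infty$.
\end{proof}

\section{Solutions with prescribed dissipation}

\subsection{Realizing a transport of energy}
We first show that an energy density $e$ moving with velocity $b$ can be realized by a solution of size $\sqrt e+|b|$. The differential inclusion is that of \cite{GK}, where bounded solutions in two dimensions are treated, and Steps 3 and 4 follow \cite{DS1,DS2}. Related general frameworks are developed in \cite{Mark,BMT}. We give a full proof because we need all dimensions, unbounded data and a pointwise bound.

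\begin{lemma}\label{L:ci}
Let $\Omega\subset\R^n\times(0,T)$ be bounded and open. Let $e:\Omega\to(0,\infty)$ and $b:\Omega\to\R^n$ be continuous, and extend them by zero. Suppose that $g=\sqrt e+|b|\in L^3$ and $e\in L^\infty L^1$. Then there is a weak solution with
$$
|u|\leq C_ng,\qquad p=-\tfrac2ne,\qquad D=-\p_te-\diver(eb),
$$
and $\int E\,dx=\int e\,dx$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Let $Z$ be the space of triples $w=(v,M,F)$, where $v,F\in\R^n$ and $M$ is a symmetric matrix. Consider the linear system
\begin{equation}\label{lin}
\diver v=0,\qquad \p_tv+\diver M=0,\qquad \tfrac12\p_t\tr M+\diver F=0 .
\end{equation}
Set $p=-\frac2ne$, $w_0=(0,\frac2neI,eb)$ and, for $z\in\Omega$,
$$
W_z(a)=\big(a,\ a\otimes a,\ (\tfrac12|a|^2+p(z))a\big),\qquad \cK_z=\{W_z(a):|a|\leq C_ng(z)\}.
$$
Let $\cU_z$ be the interior of the convex hull of $\cK_z$. The compact set $\cK_z$, and hence its support function, depends continuously on $z$. So $\{(z,w):w\in\cU_z\}$ is open.

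\emph{Step 1: $w_0(z)\in\cU_z$ if $C_n$ is large.}
The isomorphism
$$
(v,M,F)\mapsto(v/g,\ M/g^2,\ (F-pv)/g^3)
$$
takes $\cK_z$ to $\{W(a):|a|\leq C_n\}$, where $W(a)=(a,a\otimes a,\frac12|a|^2a)$. It takes $w_0$ to $\theta(0,\frac2nI,b')$ with $0<\theta\leq1$ and $|b'|\leq1$. Since $W(0)=0$, we may assume $\theta=1$. By compactness of the set of $b'$, it suffices to show that $(0,\frac2nI,b')$ is interior to the convex hull of $W(\R^n)$. If it is not, there is $(\xi,A,\eta)\in Z\setminus\{0\}$ with
$$
\xi\cdot a+Aa\cdot a+\tfrac12|a|^2\eta\cdot a\geq\tfrac2n\tr A+\eta\cdot b'\quad\text{for all }a\in\R^n .
$$
Large $a$ give $\eta=0$ and $A\geq0$. Then $a=0$ gives $A=0$, and finally $\xi=0$, a contradiction.

\emph{Step 2: localized waves.}
Let $\bar w=(\bar v,\bar M,\bar F)=W_z(a)-W_z(a')$. Choose a unit vector $\nu\perp a-a'$ and put $\nu_0=-a\cdot\nu=-a'\cdot\nu$. Then
\begin{equation}\label{cone}
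\bar v\cdot\nu=0,\qquad\nu_0\bar v+\bar M\nu=0,\qquad\tfrac12\nu_0\tr\bar M+\bar F\cdot\nu=0 .
\end{equation}
For $\xi\in\R^n\setminus\{0\}$ and $\tau\in\R$ define successively
\begin{align*}
v&=\bar v-|\xi|^{-2}(\bar v\cdot\xi)\xi,\qquad h=\tau v+\bar M\xi,\\
M&=\bar M-|\xi|^{-2}\big(h\otimes\xi+\xi\otimes h-(h\cdot\xi)I\big),\\
F&=\bar F-|\xi|^{-2}\big(\tfrac12\tau\tr M+\bar F\cdot\xi\big)\xi .
\end{align*}
Then $v\cdot\xi=0$, $\tau v+M\xi=0$ and $\frac12\tau\tr M+F\cdot\xi=0$. Moreover $P(\xi,\tau)=|\xi|^6(v,M,F)$ is a homogeneous polynomial of degree six, and $P(\nu,\nu_0)=\bar w$ by \eqref{cone}. Put $\vartheta=\nu\cdot x+\nu_0t$. For $\psi\in C_0^\infty$, the function
\begin{equation}\label{wave}
-N^{-6}P(\nabla,\p_t)(\psi\cos N\vartheta)=\bar w\,\psi\cos N\vartheta+O(N^{-1})
\end{equation}
solves \eqref{lin} and is supported in $\supp\psi$.

\emph{Step 3: perturbation.}
Let $X_0$ be the set of all $w$ such that $w-w_0\in C_0^\infty(\Omega;Z)$ solves \eqref{lin} and $w(z)\in\cU_z$ for every $z\in\Omega$. It contains $w_0$, and its elements satisfy $|w|\leq C(1+g^3)$. Thus it is bounded in $H=L^2(\Omega,\varpi;Z)$, where $d\varpi=(1+g^3)^{-2}dz$. Put
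$$
\delta_w(z)=\dist(w(z),\cK_z),\qquad \mathcal I(w)=\int_\Omega\delta_w^2\,d\varpi .
$$
We claim that for each $w\in X_0$ there are $w_N\in X_0$ with
\begin{equation}\label{pert}
w_N\rightharpoonup w\ \text{ in }H,\qquad\liminf\|w_N-w\|_H^2\geq c_n\mathcal I(w).
\end{equation}

Fix $z$ with $\delta_w(z)>0$, and let $d=\dim Z$. Write $w(z)=\sum_{i=0}^d\alpha_iW_i$ as a convex combination of points of $\cK_z$, with $\alpha_0$ the largest coefficient. Since $w(z)-W_0=\sum\alpha_i(W_i-W_0)$, for some $i$ the vector $\bar w=\frac12\alpha_i(W_i-W_0)$ has length at least $\delta_w(z)/(2d)$. The points $w(z)\pm2\bar w$ belong to the convex hull, so $w(z)+[-1,1]\bar w\subset\cU_z$.

Consequently, on every sufficiently small ball $B\Subset\Omega$ centered at $z$ we have $\delta_w\leq2\delta_w(z)$, and the segments $w(z')+[-1,1]\bar w$, $z'\in B$, stay in $\cU_{z'}$ at a uniformly positive distance from its boundary. By Vitali's theorem, finitely many disjoint balls of this kind carry half of the integral $\mathcal I(w)$. In each of them add to $w$ the wave \eqref{wave}, with $\psi\in C_0^\infty(B)$, $0\leq\psi\leq1$ and $\int\psi^2d\varpi\geq\frac12\varpi(B)$. For large $N$ the result belongs to $X_0$. Each wave tends weakly to zero, and its squared norm tends to
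$$
\tfrac12|\bar w|^2\int\psi^2d\varpi\geq\frac1{64d^2}\int_B\delta_w^2\,d\varpi .
$$
This proves \eqref{pert}.

\emph{Step 4: conclusion.}
The weak closure $X$ of $X_0$ is compact and metrizable. The norm is lower semicontinuous on $X$, so by Baire's theorem it has a point of continuity $w$. Any sequence in $X$ converging weakly to $w$ then converges strongly. Take $w^l\in X_0$ with $w^l\rightharpoonup w$. By \eqref{pert} there are $\tilde w^l\in X_0$ with $\tilde w^l\rightharpoonup w$ and $\|\tilde w^l-w^l\|_H^2\geq\frac12c_n\mathcal I(w^l)$. Hence $\mathcal I(w)=\lim\mathcal I(w^l)=0$. So $w(z)=W_z(u(z))$ a.e., where the first component $u$ satisfies $|u|\leq C_ng$.

A subsequence of $w^l$ converges a.e., and therefore in $L^1$, since $g\in L^3$. Thus $w-w_0$, extended by zero, solves \eqref{lin} in $\R^{n+1}$. The first two equations are \eqref{euler}, and the third is
$$
\p_t(E-e)+\diver(\Phi-eb)=0 .
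$$
All these functions have compact support, so $\int E\,dx=\int e\,dx$ for a.e.\ $t$. In particular $u\in L^\infty L^2$, and by the equation $u$ is weakly continuous after a change on a null set of times. Finally, $p\in L^{3/2}$ solves $-\Delta p=\diver\diver(u\otimes u)$, so $p=\sum R_iR_j(u_iu_j)$.
\end{proof}

\subsection{Focusing energy on a measure}
Let $\mu\geq0$ be a finite measure whose support $K\subset\R^n\times(0,T)$ is compact and has Lebesgue measure zero. We deliver energy to each $\zeta\in K$ inside a shrinking ball. Fix $L>T$ and put $r_l=2^{-l}L$. Let
$$
1=\la_0\leq\la_1\leq\la_2\leq\dots
$$
be bounded Borel functions on $K$. The ball aimed at $\zeta$ will shrink with speed about $\la_l(\zeta)$ when its radius is about $r_l$. Put $Q_l(\zeta)=Q(\zeta;r_l,\la_l(\zeta))$ and, with $\sup\emptyset=0$,
\begin{gather*}
e_l(z)=r_l^{-n}\mu\{\zeta:z\in Q_l(\zeta)\},\qquad
\Lambda(z)=\sup\{\la_l(\zeta):l\geq0,\ \zeta\in K,\ z\in Q_l(\zeta)\},\\
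G=\Lambda+\Big(\sum_{l\geq0}e_l\Big)^{1/2}.
\end{gather*}

\begin{lemma}\label{L:focus}
If $G\in L^3$, there is a compactly supported weak solution with $D=\mu$ and $|u|\leq CG$. Its energy equals $\mu(\R^n\times(t,T))$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Fix $\zeta=(y,\sigma)\in K$ and put $\theta_l=r_l/\la_l(\zeta)$. Then $\theta_0>T$ and $\theta_{l+1}\leq\theta_l/2$. Let $\beta$ be smooth on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $0\leq\beta'\leq2$. Define a smooth function on $(0,T)$ by
$$
\rho(\theta)=r_{l+1}\Big(1+\beta\Big(\frac{\theta-\theta_{l+1}}{\theta_l-\theta_{l+1}}\Big)\Big),\qquad\theta_{l+1}\leq\theta<\theta_l .
$$
On this interval $r_{l+1}\leq\rho\leq r_l$ and $0\leq\rho'\leq2\la_l(\zeta)$. Take $0\leq\omega\in C_0^\infty(B_1(0))$ with integral one. For $0<t<\sigma$, with $\rho$ and $\rho'$ evaluated at $\sigma-t$, set
$$
e^\zeta(x,t)=\rho^{-n}\omega\Big(\frac{x-y}\rho\Big),\qquad J^\zeta(x,t)=-\frac{\rho'}{\rho}(x-y)\,e^\zeta(x,t),
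$$
and let both vanish for $t\geq\sigma$. Differentiation shows that $\p_te^\zeta+\diver J^\zeta=0$ for $t<\sigma$. Also $\|J^\zeta\|_{L^1}\leq L$, and $e^\zeta(t)$ tends to the Dirac mass at $y$ as $t\uparrow\sigma$. Hence $-\p_te^\zeta-\diver J^\zeta$ is the Dirac mass at $\zeta$. The functions $e=\int e^\zeta d\mu(\zeta)$ and $J=\int J^\zeta d\mu(\zeta)$ therefore satisfy
$$
-\p_te-\diver J=\mu,\qquad\int e(x,t)\,dx=\mu(\R^n\times(t,T)).
$$

If $e^\zeta(z)\neq0$ and $\theta_{l+1}\leq\sigma-t<\theta_l$, then $z\in Q_l(\zeta)$. This gives $e\leq C\sum e_l$ and $|J|\leq2\Lambda e$. It also gives $|z-\zeta|\leq2r_l$, so only finitely many $l$ contribute near a point outside $K$. By dominated convergence, $e$ and $J$ are continuous outside $K$. Since $|K|=0$, we may apply Lemma \ref{L:ci} with $\Omega=\{e>0\}\setminus K$ and $b=J/e$.
\end{proof}

\subsection{Optimality of the exponent}
We need H\"older curves that spend little time in any ball. They come from a variant of Peano's construction.

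\begin{lemma}\label{L:curve}
Let $m$ be a positive integer and $1/m\leq\g\leq1$. There is $c\in C^\g([1,2];\R^m)$ such that $|\{t:c(t)\in B\}|\leq Cr^{1/\g}$ for every ball $B$ of radius $r$. If $\g=1/m$, its image is $[0,1]^m$.
\end{lemma}

\begin{proof}
Divide a cube into $3^m$ equal subcubes. A main diagonal of the cube can be replaced by a path with the same endpoints, made of main diagonals of distinct subcubes, in two ways. The short path uses three subcubes. The long path uses all $3^m$, and is obtained by induction on $m$: in the three layers, run the path of dimension $m-1$ forward, backward and forward, while the last coordinate crosses the layer alternately up and down. Each run ends at the top of its layer because $3^{m-1}$ is odd.

Start with a diagonal of $[0,1]^m$. Given a path through $N_l$ cubes of side $3^{-l}$, replace all its diagonals by long paths if $N_l\leq3^{l/\g}$, and by short paths otherwise. Then $3^{-m}\leq N_l3^{-l/\g}\leq3^m$ for all $l$. Parametrized with constant speed, the paths converge to a curve which maps the $i$-th of $N_l$ equal time intervals into the $i$-th cube of generation $l$. This gives H\"older continuity. These cubes are distinct, and a ball of radius $3^{-l}$ meets at most $4^m$ of them, which gives the second bound. If $\g=1/m$, all cubes are used.
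\end{proof}

Write $x=(x',x'')\in\R^{n-m}\times\R^m$, and read $L^{\infty,\infty}$ as $L^\infty$.

\begin{theorem}\label{T:sharp}
Let $1\leq m\leq n$ be an integer and $0<\g\leq1$. There are a curve $c\in C^\g([0,T];\R^m)$ and a compactly supported weak solution $u\in L^\infty L^{q_*,\infty}$ whose dissipation is a nonzero positive measure supported on $S=\{x''=c(t)\}$. Moreover:
\begin{itemize}
\item[(i)] if $m\geq2$ and $\g\geq\frac3{m+2}$, one can take $c=0$ and $|u|\leq C|x''|^{-(m-1)/3}$;
\item[(ii)] if $m=1$, one can take $c=0$, with $u$ bounded and $p$ Lipschitz.
\end{itemize}
\end{theorem}

Here $S$ is a moving plane, of type $(m,\g)$, and $u\in L^\infty L^q$ for all $q<q_*$. So the exponent in Theorem \ref{T:main}(i) cannot be lowered, even with more integrability in time.

\begin{proof}
By scaling let $T=3$. Curves on $[1,2]$ are extended by constants.

Suppose first that $m\g>1$. Put $\kappa=\frac1{q_*-3}$, so that \eqref{kappa} holds with at least one equality. If $\g\geq\frac3{m+2}$, then $m-2\kappa=1+\kappa$, and we take $c=0$. Otherwise $m-2\kappa=1/\g$, and we take $c$ from Lemma \ref{L:curve}. Let $\mu$ be the image of Lebesgue measure on $[0,1]^{n-m}\times[1,2]$ under $(x',t)\mapsto(x',c(t),t)$, and choose $\la_l=2^{l\kappa}$. In both cases
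$$
\mu(Q(z;r_l,\la_l))\leq Cr_l^{n-m}r_l^{m-2\kappa}\leq C\la_l^2r_l^n .
$$
Thus $e_l\leq C\la_l^2$, and $e_l$ vanishes outside $K_{r_l,r_l/\la_l}=\{\Lambda\geq\la_l\}$. Summing a geometric series gives $G\leq C\Lambda$. As in \eqref{vol},
$$
|\{x:\Lambda(x,t)\geq\la_l\}|\leq Cr_l^{1+3\kappa}\leq C\la_l^{-q_*}.
$$
So $G\in L^\infty L^{q_*,\infty}$. Since $G$ has bounded support and $q_*>3$, Lemma \ref{L:focus} applies. If $c=0$, then $\Lambda\leq C|x''|^{-\kappa}$, which proves (i).

Next let $m=1$. Take nonzero $0\leq\psi\in C_0^\infty(\R^{n-1})$ and $0\leq h\in C_0^\infty(0,T)$. Apply Lemma \ref{L:ci} with
$$
e=\psi(x')h(t+|x_n|),\qquad b=(0,\dots,0,-\operatorname{sgn}x_n)
$$
on $\Omega=\{e>0,\ x_n\neq0,\ 0<t<T\}$. We obtain $D=2\psi(x')h(t)\delta_0(x_n)$ and $p=-\frac2ne$, which proves (ii).

Finally let $m\geq2$ and $m\g\leq1$. Take the curve $c\in C^{1/m}\subset C^\g$ that fills $[0,1]^m$. The function $t_1(x'')=\min\{t\in[1,2]:c(t)=x''\}$ is lower semicontinuous, so $\Omega=\{x\in(0,1)^n,\ 0<t<t_1(x'')\}$ is open. Apply Lemma \ref{L:ci} with $e=1$ and $b=0$. The solution is bounded, and $D$ is the image of Lebesgue measure on $(0,1)^n$ under $x\mapsto(x,t_1(x''))\in S$.
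\end{proof}

\section{Arbitrary sets: capacity}

Fix $3<s,q<\infty$. For $\phi\in C_0^\infty(\R^n\times(0,T))$ put
$$
\|\phi\|_*=\|\p_t\phi\|_{\frac s{s-2},\frac q{q-2}}+\|\nabla\phi\|_{\frac s{s-3},\frac q{q-3}} .
$$
To a finite measure $\mu\geq0$ we associate the function
$$
U_\mu(z)=\sup\big\{\la>0:\ \mu(Q(z;r,\la))>\la^2r^n\text{ for some }r>0\big\}.
$$
The inequality says that the mean of $\mu$ over the cylinder exceeds a multiple of $\la^3/r$. So $U_\mu$ is the largest velocity that Kolmogorov's relation assigns to an eddy centered at $z$.

\begin{theorem}\label{T:meas}
Let $\mu\geq0$ be a finite measure whose support $K\subset\R^n\times(0,T)$ is compact and has Lebesgue measure zero. The following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ is the dissipation of a weak solution $u\in L^sL^q$;
\item[(b)] $|\int\phi\,d\mu|\leq C\|\phi\|_*$ for all $\phi\in C_0^\infty(\R^n\times(0,T))$;
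\item[(c)] $U_\mu$ belongs to $L^sL^q$ on bounded subsets of $\R^{n+1}$.
\end{itemize}
The solution in (a) can be taken compactly supported.
\end{theorem}

For the linear equation $\diver F=\mu$, results of this type are due to Phuc and Torres \cite{PT}. The main estimate \eqref{MW} below bounds a sum over scales by a maximal function, in the spirit of Muckenhoupt and Wheeden \cite{MW}. Here the shape of the cylinders has to vary with the level of that function.

Let $\cM$ be the maximal operator over all cylinders $B\times I$ containing a point. It is dominated by the maximal operator in $x$ followed by the one in $t$. By the Fefferman--Stein inequality \cite{FS}, in its mixed-norm form \cite{Bagby}, $\cM$ is bounded on $L^aL^b$ for all $1<a,b<\infty$.

\begin{proof}
(a)$\Rightarrow$(b) is H\"older's inequality.

(b)$\Rightarrow$(c). By the Hahn--Banach theorem, $\int\phi\,d\mu=\int f\p_t\phi+F\cdot\nabla\phi$ with $h=|f|^{1/2}+|F|^{1/3}\in L^sL^q$. Extend $h$ by zero. Suppose that $\mu(Q)>\la^2r^n$, where $Q=Q(z;r,\la)$. Then $Q$ meets $K$ and $r^n\leq\la^{-2}\mu(K)$. So the closure of $2Q$ lies in $\R^n\times(0,T)$ once $\la$ exceeds a constant $\la_*$. Testing with a cut-off between $Q$ and $2Q$ gives
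$$
\la^2r^n\leq\frac{C\la}r\int_{2Q}h^2+\frac Cr\int_{2Q}h^3,\quad\text{that is,}\quad\la^3\leq C\la\fint_{2Q}h^2+C\fint_{2Q}h^3 .
$$
By Young's inequality $\la^3\leq C\cM(h^3)(z)$. Thus $U_\mu\leq\la_*+C\cM(h^3)^{1/3}$, and (c) follows since $s,q>3$.

(c)$\Rightarrow$(a). We choose the speeds in Lemma \ref{L:focus}. Fix $L>\max\{T,\mu(K)^{1/n}\}$. For $\zeta\in K$ put $R_0(\zeta)=L$ and
$$
R_j(\zeta)=\sup\{r>0:\mu(Q(\zeta;r,2^j))>4^jr^n\},\qquad j\geq1 .
$$
These functions are lower semicontinuous, $R_{j+1}\leq R_j\leq4^{-j/n}L$, and
\begin{equation}\label{stop}
\mu(Q(\zeta;r,2^j))\leq4^jr^n\qquad\text{for }r>R_j(\zeta),\ j\geq0 .
\end{equation}
Let $\la_l(\zeta)=\max\{2^j:R_j(\zeta)\geq r_l\}$. These are bounded Borel functions, nondecreasing in $l$, with $\la_0=1$. Put
$$
O_j=\bigcup_{\zeta\in K}Q(\zeta;R_j(\zeta),2^j),\qquad V=\sup_{j\geq0}2^j\mathbf 1_{O_j}.
$$
Clearly $\Lambda\leq V$. If $z\in O_j$ with $j\geq1$, then $z$ lies in a cylinder $Q(\zeta;r,2^j)$ of $\mu$-measure greater than $4^jr^n$. This cylinder is contained in $Q(z;2r,2^{j-n/2})$, so $U_\mu(z)\geq2^{j-n/2}$. Hence $V\leq C(1+U_\mu)\mathbf 1_{O_0}\in L^sL^q$. By Lemma \ref{L:focus}, it remains to prove
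\begin{equation}\label{MW}
\Big\|\sum_le_l\Big\|_{\frac s2,\frac q2}\leq C\|V\|_{s,q}^2 .
\end{equation}

For each $j$, Vitali's lemma gives disjoint cylinders $Q_{ji}=Q(\zeta_{ji};\rho_{ji},2^j)$, with $\rho_{ji}=R_j(\zeta_{ji})>0$, such that every $\zeta\in K$ with $R_j(\zeta)>0$ lies in some $3Q_{ji}$ with $R_j(\zeta)\leq2\rho_{ji}$. For those $l$ with $r_l\leq2\rho_{ji}$ define
$$
P_{jil}=\{\zeta\in K\cap3Q_{ji}:\la_l(\zeta)=2^j\},\qquad e_{jil}(z)=r_l^{-n}\mu\big(P_{jil}\cap Q(z;r_l,2^j)\big).
$$
For fixed $l$ the sets $P_{jil}$ cover $K$, so $e_l\leq\sum_{j,i}e_{jil}$. The function $e_{jil}$ vanishes outside $5Q_{ji}$, and
\begin{equation}\label{two}
e_{jil}\leq C4^j,\qquad\int e_{jil}\leq C4^j\frac{r_l}{\rho_{ji}}|Q_{ji}| .
\end{equation}
Indeed, if $\zeta\in P_{jil}\cap Q(z;r_l,2^j)$, then $R_{j+1}(\zeta)<r_l$ and $Q(z;r_l,2^j)\subset Q(\zeta;4r_l,2^{j+1})$. So the first bound follows from \eqref{stop} at level $j+1$. For the second, Fubini's theorem gives $\int e_{jil}\leq C2^{-j}r_l\,\mu(3Q_{ji})$, and $\mu(3Q_{ji})\leq4^j(3\rho_{ji})^n$ by \eqref{stop} at level $j$.

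Let $g\geq0$ with $\|g\|_{\frac s{s-2},\frac q{q-2}}=1$. Fix $1<a<\min\{\frac s{s-2},\frac q{q-2}\}$ and put $g^*=\cM(g^a)^{1/a}$. By H\"older's inequality and \eqref{two},
$$
\int e_{jil}\,g\leq C4^j\Big(\frac{r_l}{\rho_{ji}}\Big)^{1-\frac1a}|Q_{ji}|\Big(\fint_{5Q_{ji}}g^a\Big)^{\frac1a}\leq C4^j\Big(\frac{r_l}{\rho_{ji}}\Big)^{1-\frac1a}\int_{Q_{ji}}g^* .
$$
The sum over $l$ is geometric, and for fixed $j$ the $Q_{ji}$ are disjoint subsets of $O_j$. Therefore
$$
\int\sum_le_l\,g\leq C\sum_j4^j\int_{O_j}g^*\leq C\int V^2g^*\leq C\|V\|_{s,q}^2 ,
$$
and \eqref{MW} follows by duality.
\end{proof}

For a compact set $K\subset\R^n\times(0,T)$ define
$$
\capa_{s,q}(K)=\inf\{\|\phi\|_*:\phi\in C_0^\infty(\R^n\times(0,T)),\ \phi\geq1\text{ on }K\}.
$$

\begin{theorem}\label{T:cap}
There is a weak solution $u\in L^sL^q$ with $D\neq0$ and $\supp D\subset K$ if and only if $\capa_{s,q}(K)>0$. In that case $u$ can be chosen compactly supported and with $D\geq0$.
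\end{theorem}

\begin{proof}
Suppose that $\phi_l\geq1$ on $K$ and $\|\phi_l\|_*\to0$. Integration in time shows that $\phi_l\to0$ in measure. Let $\Theta:\R\to[0,1]$ be smooth with bounded derivative, $\Theta(0)=0$, and $\Theta=1$ on $[\frac12,\infty)$. Then $\chi_l=\Theta(\phi_l)$ equals $1$ near $K$, tends to zero in measure, and $\|\chi_l\|_*\to0$. If $\supp D\subset K$, we get $|\langle D,\phi\rangle|=|\langle D,\phi\chi_l\rangle|\leq C\|\phi\chi_l\|_*\to0$.

Conversely, let $c_0=\capa_{s,q}(K)>0$. If $|K|=0$, we use the standard duality between capacities and measures (cf.\ \cite{AH}). In $C(K)$, the convex set $\{\phi|_K:\|\phi\|_*<c_0\}$ is disjoint from the open convex set $\{f>1\}$. A separating functional is bounded below on the latter set, so it is a positive measure $\mu$, which we normalize to have mass one. Then $\int\phi\,d\mu\leq1$ whenever $\|\phi\|_*<c_0$, and Theorem \ref{T:meas}(b) holds.

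If $|K|>0$, some slice $K(t_0)$ has positive measure. Let $\mu$ be $n$-dimensional Lebesgue measure on $K(t_0)\times\{t_0\}$. Then $U_\mu$ is bounded, and Theorem \ref{T:meas}(c) holds.
\end{proof}

\subsection{The sharp dimension}
Let $s=q>3+\frac2n$, and put
$$
\alpha=\frac{q-2}{q-3},\qquad d=n-\frac2{q-3}.
$$
Denote by $\cH_\alpha^d$ and $\dim_\alpha$ the Hausdorff measure and dimension for the metric $\max\{|x|,|t|^{1/\alpha}\}$.

\begin{corollary}\label{C:dim}
Let $K\subset\R^n\times(0,T)$ be compact.
\begin{itemize}
\item[(i)] Let $\cH^d_\alpha(K)<\infty$, and let $u\in L^q_{t,x}$ be a weak solution. If $\supp D\subset K$, then $D=0$. If $D$ is a Radon measure, then $|D|(K)=0$.
\item[(ii)] If $\dim_\alpha K>d$, there is a weak solution in $L^q_{t,x}$ whose dissipation is a nonzero positive measure supported in $K$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Cover $K$ by finitely many cylinders meeting $K$, of radii $r_i<\delta$ and durations $2r_i^\alpha$, with $\sum r_i^d\leq C$. Let $\chi_\delta$ be the maximum of the standard cut-offs of these cylinders. It is Lipschitz, so it may be used in test functions, and
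$$
\int|\p_t\chi_\delta|^{\frac q{q-2}}+|\nabla\chi_\delta|^{\frac q{q-3}}\leq C\sum r_i^{n+\alpha-\frac q{q-3}}=C\sum r_i^d\leq C .
$$
Since $|\supp\chi_\delta|\to0$, H\"older's inequality gives $\langle D,\phi\chi_\delta\rangle\to0$. Both assertions follow, because $\chi_\delta=1$ near $K$ and $\chi_\delta\to\mathbf 1_K$ pointwise.

(ii) The case $|K|>0$ was treated above, so let $|K|=0$. Put $\kappa=\frac1{q-3}$. Frostman's lemma \cite[Theorem 8.17]{Mat} gives $0<\e<\kappa$ and a probability measure on $K$ with $\mu(Q(z;r,r^{-\kappa}))\leq Cr^{n-2\kappa+3\e}$ for $r\leq1$. Suppose that $\la\geq1$ and $\mu(Q(z;r,\la))>\la^2r^n$. Then $r\leq1$, and subdivision in time gives
$$
(\la r^\kappa)^2\leq Cr^{3\e}\big(1+(\la r^\kappa)^{-1}\big).
$$
Hence $\la r^\kappa\leq Cr^\e$, that is, $r\leq C\la^{-1/(\kappa-\e)}$. Such a cylinder $Q$ satisfies $|Q|\leq C\la^{-3}r\,\mu(Q)$. By Vitali's lemma,
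$$
|\{U_\mu>\la\}|\leq C\la^{-3-1/(\kappa-\e)} .
$$
Since $3+\frac1{\kappa-\e}>q$, Theorem \ref{T:meas}(c) holds.
\end{proof}

For the same class, the anisotropic bound of \cite{DDI} for a set carrying a nonzero $D\geq0$ is $\dim_{\alpha'}\geq n-\frac{2(n+1)}{q-1}$, with $\alpha'=\frac{q+n}{q-1}$. For $q>3+\frac2n$ we have $\alpha'>\alpha$, so $\dim_{\alpha'}\geq\dim_\alpha$, and also $d>n-\frac{2(n+1)}{q-1}$. Thus (i) is strictly stronger.

\section{The case of a hypersurface}

By Theorem \ref{T:sharp}(ii), no integrability condition prevents dissipation on a hypersurface, even if the pressure is Lipschitz. We now show that traces of the velocity alone do prevent it.

Let $\Gamma\subset\R^n\times(0,T)$ be a relatively closed hypersurface which is locally a Lipschitz graph in $\R^{n+1}$. Let $(\nu,\nu_0)\in\R^n\times\R$ be its unit normal, defined $\cH^n$-a.e. Write $Q_r(z)=Q(z;r,1)$.

\begin{definition}
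The field $u$ has \emph{$L^3$ traces} $u_\pm\in L^3_{\rm loc}(\Gamma)$ if for every compact $K\subset\Gamma$
\begin{equation}\label{trace}
\lim_{r\to0}\int_K\fint_{Q_r(z)}|u-\bar u_z|^3\,d\cH^n(z)=0 .
\end{equation}
Here $\bar u_z$ takes the constant values $u_\pm(z)$ on the two sides of the tangent plane at $z$.
\end{definition}

Bounded fields with traces in the sense of \cite{DIN} satisfy \eqref{trace} by dominated convergence. So do the fields of \cite[Theorem 4.4]{S}, which have normal limits and normal maximal functions in $L^3_{\rm loc}(\Gamma)$. Indeed, let $\tilde u$ equal $u_\pm$ along the normal segments. By dominated convergence, the integral of $|u-\tilde u|^3$ over the $r$-neighborhood of $K$ is $o(r)$, so we may replace $u$ by $\tilde u$ in \eqref{trace}. For $\tilde u$ the condition is clear when $u_\pm$ are continuous, and it follows in general by density in $L^3$.

\begin{theorem}\label{T:slit}
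Let $u$ be a weak solution with $L^3$ traces on $\Gamma$. If $\supp D\subset\Gamma$, then $D=0$. If $D$ is a Radon measure, then $|D|(\Gamma)=0$.
\end{theorem}

\begin{proof}
We use the jump relations of \cite{S,DIN} in an approximate form. For these it is enough to control the pressure at each scale up to a function of time.

Fix a compact set $K\subset\Gamma$ and $r_0>0$ such that $Q_{r_0}(z)\subset\R^n\times(0,T)$ for $z\in K$. Let $r=2^{-N}r_0$ with $N\geq2$. Define the following functions on $K$:
\begin{gather*}
A=1+|u_+|+|u_-|,\qquad\delta_l=\Big(\fint_{Q_{2^lr}(z)}|u-\bar u_z|^3\Big)^{1/3},\\
\e^2=2^{-N/3}A^2+\sum_{l=0}^N2^{-l/3}\delta_l^2,\qquad Y=A+\e .
\end{gather*}
By \eqref{trace}, the norms $\|\delta_l\|_{L^3(K)}$ are uniformly bounded, and for fixed $l$ they tend to zero as $N\to\infty$. So $\e\to0$ in $L^3(K)$, and
\begin{equation}\label{small}
\int_KY^2\e\,d\cH^n\to0 .
\end{equation}
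We claim that for a.e.\ $z\in K$ and all $\psi\in C_0^\infty(Q_r(z))$
\begin{equation}\label{claim}
|\langle D,\psi\rangle|\leq Cr^{n+1}\|\nabla_{x,t}\psi\|_\infty\,Y(z)^2\e(z).
\end{equation}

Translate and dilate space-time so that $z=0$ and $r=1$, and write $\bar u=\bar u_z$. Let $\hat\nu$ be a unit vector with $\nu=|\nu|\hat\nu$, and put $\bar p=-(\bar u\cdot\hat\nu)^2$. At each time $\bar u$ depends only on $x\cdot\hat\nu$. Hence $P=p-\bar p$ and $H=u\otimes u-\bar u\otimes\bar u$ satisfy $-\Delta P=\diver\diver H$.

In $B_{2^N}$, the function $P$ differs from $\sum R_iR_j(H_{ij}\mathbf 1_{B_{2^N}})$ by a harmonic function. We use the Calder\'on--Zygmund theorem for the part of $H$ in $B_2$, the gradient bound of the kernel for the dyadic annuli, and the interior gradient estimate for the harmonic function. If $p_0(t)$ is the mean of $P$ over $B_1$, this gives
$$
\|P-p_0\|_{L^{3/2}(B_1)}\leq C\sum_{l=1}^N2^{-l}\Big(\fint_{B_{2^l}}|H|^{\frac32}\Big)^{\frac23}+C2^{-N}\Big(\fint_{B_{2^N}}|P|^{\frac32}\Big)^{\frac23}.
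$$
Take the $L^{3/2}$ norm over $|t|<1$. Passing to averages over $Q_{2^l}$ costs a factor $2^{2l/3}$. The $L^{3/2}$ average of $H$ over $Q_{2^l}$ is at most $C(A\delta_l+\delta_l^2)$. That of $P$ over $Q_{2^N}$ is at most $CA^2$, where $C$ depends on $r_0$ and the original norm $\|p\|_{3/2}$. Therefore
$$
\|p-p_0-\bar p\|_{L^{3/2}(Q_1)}\leq C\sum_{l=1}^N2^{-l/3}(A\delta_l+\delta_l^2)+C2^{-N/3}A^2\leq CY\e .
$$
Subtracting $p_0(t)$ from $p$ changes neither \eqref{euler} nor $D$, so assume $p_0=0$. Let $\bar E,\bar\Phi$ be formed from $\bar u,\bar p$. Then, in $L^1(Q_1)$,
\begin{equation}\label{close}
\|u-\bar u\|\leq C\e,\quad\|H\|+\|P\|\leq CY\e,\quad\|E-\bar E\|+\|\Phi-\bar\Phi\|\leq CY^2\e .
\end{equation}

Let brackets denote jumps across the tangent plane. Test \eqref{euler} with a fixed nonnegative function in $C_0^\infty(Q_1)$ that equals $1$ near the origin. By \eqref{close},
$$
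|[\bar u]\cdot\nu|\leq C\e,\qquad\big|\nu_0[\bar u]+[(\bar u\cdot\nu)\bar u]+[\bar p]\nu\big|\leq CY\e .
$$
The first inequality and the definition of $\bar p$ give $|[\bar p]\nu|\leq CY\e$. With $\beta=\nu_0+u_+\cdot\nu$, the second then gives $|\beta[\bar u]|\leq CY\e$. Consequently
$$
\nu_0[\bar E]+[\bar\Phi]\cdot\nu=\beta[\bar u]\cdot\frac{u_++u_-}2+[\bar p]\,u_+\cdot\nu+(\bar E_-+\bar p_-)[\bar u]\cdot\nu=O(Y^2\e).
$$
The left side is the density of $\p_t\bar E+\diver\bar\Phi$ on the plane. Together with \eqref{close}, this proves \eqref{claim}.

Now let $\phi$ be a test function, and let $K$ be a compact neighborhood of $\Gamma\cap\supp\phi$ in $\Gamma$. Take a partition of unity $\{g_i\}$ adapted to a grid, with supports of diameter at most $r/4$ and $|\nabla_{x,t}g_i|\leq C/r$. Let $\chi_r$ be the sum of those $g_i$ whose support contains a point $z_i\in\Gamma\cap\supp\phi$. For small $r$ the sets $\Gamma_i=\{z\in\Gamma:|z-z_i|<r/4\}$ lie in $K$, have bounded overlap, and have measure at least $cr^n$. Estimate \eqref{claim} applies to $\psi=\phi g_i$ at a.e.\ $z\in\Gamma_i$. Averaging over $\Gamma_i$, summing, and using \eqref{small}, we obtain
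$$
|\langle D,\phi\chi_r\rangle|\leq C\int_KY^2\e\,d\cH^n\to0 .
$$
Note that $\chi_r=1$ near $\Gamma\cap\supp\phi$. If $\supp D\subset\Gamma$, then $\langle D,\phi\chi_r\rangle=\langle D,\phi\rangle$. If $D$ is a measure, then $\langle D,\phi\chi_r\rangle\to\int_\Gamma\phi\,dD$. Both assertions follow.
\end{proof}

It is asked in \cite{S} whether the bound on the maximal function of $p$ follows from that of $u$, and \cite{DIN} raises the analogous point about traces. Theorem \ref{T:slit} leaves these questions open, but shows that the local energy balance does not depend on them.

\end{document}
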